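\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calS}{\mathcal S}
\newcommand{\calM}{\mathcal M}
\newcommand{\WB}{W_{\mathrm{BJ}}}
\newcommand{\OB}{\mathrm{OP}_{\mathrm{BJ}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Born--Jordan distributions on modulation spaces]
{Boundedness on modulation spaces of Born--Jordan distributions and operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle a conjecture of Cordero, de Gosson and Nicola on the boundedness on $M^{r_1,r_2}(\R^d)$ of Born--Jordan operators with symbols in $M^{p,q}(\R^{2d})$. For $d=1$ we characterize the boundedness of the Born--Jordan distribution from $M^{p_1,q_1}\times M^{p_2,q_2}$ to $M^{p,q}$ for all exponents in $[1,\infty]$. It follows that the conjecture is true except at an explicit set of endpoints. For $d\ge2$ the conjecture is false for every $(r_1,r_2)$. We give a new condition and prove that it is necessary and sufficient on $M^r$ when $q\le2$, and also when $q>2$ and $r$ lies outside an interval around $2$. In every dimension we determine the symbol classes $M^{p,q}$ that act on all modulation spaces. Finally, one family of these bilinear estimates is shown to be equivalent to the Kakeya maximal conjecture.
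\end{abstract}

\maketitle

\section{INTRODUCTION}

The quantization rule of Born and Jordan \cite{BJ} dates from 1925. The time-frequency representation attached to it appeared in 1966 in the work of Cohen \cite{Cohen}, and it was studied as an average of $\tau$-Wigner distributions by Boggiatto--De Donno--Oliaro \cite{BDO}. We take this description as the definition.

For $f,g\in\calS(\R^d)$ and $\tau\in[0,1]$, put
\[
W_\tau(f,g)(x,\xi)=\int_{\R^d}f(x+\tau t)\overline{g(x-(1-\tau)t)}e^{-2\pi i\xi\cdot t}\,dt .
\]
The Born--Jordan distribution, and the Born--Jordan operator with symbol $\sigma\in\calS'(\R^{2d})$, are given by
\[
\WB(f,g)=\int_0^1W_\tau(f,g)\,d\tau,\qquad
\langle\OB(\sigma)f,g\rangle=\langle\sigma,\WB(g,f)\rangle .
\]
We study them on Feichtinger's modulation spaces $M^{p,q}$, which are recalled in Section 2. The closure of $\calS$ in $M^{p,q}$ is denoted by $\calM^{p,q}$. All Lebesgue exponents lie in $[1,\infty]$ unless we say otherwise.

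The problem of \emph{the boundedness of the Born--Jordan distribution on modulation spaces} asks for the exponents such that
\begin{equation}\tag{BJM}
\|\WB(f,g)\|_{M^{p,q}(\R^{2d})}\lesssim\|f\|_{M^{p_1,q_1}(\R^d)}\|g\|_{M^{p_2,q_2}(\R^d)},\qquad f,g\in\calS(\R^d).
\end{equation}
For a single $W_\tau$ the answer is known, see Cordero--Nicola \cite{CN} and Guo--Chen--Fan--Zhao \cite{GCFZ}. The estimate holds if and only if
\begin{equation}\label{scal}
\frac1{p_1}+\frac1{p_2}\ge\frac1p+\frac1q,\qquad\frac1{q_1}+\frac1{q_2}\ge\frac1p+\frac1q
\end{equation}
and $p_1,q_1,p_2,q_2\le q$. These conditions also suffice for (BJM). The question is what is gained by averaging in $\tau$.

The corresponding problem of \emph{the boundedness of Born--Jordan operators} asks when
\begin{equation}\tag{BJO}
\OB(\sigma):\calM^{r_1,r_2}(\R^d)\longrightarrow M^{r_1,r_2}(\R^d)\quad\text{for every }\sigma\in M^{p,q}(\R^{2d}).
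\end{equation}
Cordero--de Gosson--Nicola \cite[Theorem 1.1]{CGN} proved that (BJO) holds if
\begin{equation}\label{pq}
\frac1p+\frac1q\ge1
\end{equation}
and $q\le\min\{r_1,r_2,r_1',r_2'\}$. This is the range of boundedness of Weyl operators. Conversely, they showed that (BJO) implies \eqref{pq} and
\begin{equation}\label{conj}
\max\Big\{\frac1{r_1},\frac1{r_2},\frac1{r_1'},\frac1{r_2'}\Big\}\le\frac1p+\frac1q,
\end{equation}
and they conjectured that \eqref{conj} is the optimal condition. Since \eqref{pq} implies \eqref{conj}, the conjecture says that \eqref{pq} alone is sufficient.

The results of \cite{CGN} were extended to weighted spaces in \cite{GT} and to kernels of higher order in \cite{CGDN}. We know of no earlier proof of (BJO) for any exponents outside the Weyl range. There is recent progress for Lebesgue targets. For $d\ge3$, Stra--Svela--Trapasso \cite{SST} showed that $\WB:L^2\times L^2\to L^s$ fails when $s>2d/(d-2)$, and Wang \cite{Wang} proved the endpoint estimate. As $M^{s,s'}\subset L^s$ for $s\ge2$, the examples of \cite{SST} already contradict the conjecture on $L^2$ when $d\ge3$.

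Our method starts from the key idea of \cite{GCFZ}: an estimate for a Wigner-type distribution is converted, through Gabor coefficients, into an inequality for nonnegative sequences, which is then separated into lower dimensional ones. The average in $\tau$ turns the convolutions found there into averages over tubes. For $n\in\Z^N$ let
\[
T_n=\{h\in\Z^N:\ |h-\tau n|_\infty\le1\text{ for some }\tau\in[0,1]\},
\]
and for nonnegative sequences $\alpha,\beta$ on $\Z^d$ let
\[
X(\alpha,\beta)(l,n)=\frac1{\jp n}\sum_{h\in T_n}\alpha(l+h+n)\beta(l+h),\qquad l,n\in\Z^d.
\]
The relevant discrete inequality is
\begin{equation}\label{Xineq}
\|X(\alpha,\beta)\|_{l^{p,q}}\lesssim\|\alpha\|_{l^{s_1}}\|\beta\|_{l^{s_2}},
\end{equation}
where the inner norm on the left is taken in $l$. Our first result solves (BJM) in dimension one.

\begin{theorem}[Characterization of BJM for $d=1$]\label{thm-1}
Let $d=1$. The following statements are equivalent.
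\begin{enumerate}
\item[(i)] \textup{(BJM)} holds.
\item[(ii)] \eqref{Xineq} holds for $(s_1,s_2)=(p_1,p_2)$ and for $(s_1,s_2)=(q_1,q_2)$.
\item[(iii)] \eqref{scal} holds, and either $p=1$ or
\[
\min\Big\{\frac1{p_1},\frac1{q_1},\frac1{p_2},\frac1{q_2}\Big\}>\frac1p+\frac1q-1 .
\]
\end{enumerate}
\end{theorem}

The non-strict form of the last inequality follows from \eqref{scal}. So, apart from endpoints, the average in $\tau$ removes the restriction $p_i,q_i\le q$ entirely. In particular the conjecture of \cite{CGN} is true for $d=1$ once its endpoints are corrected.

\begin{theorem}[Characterization of BJO for $d=1$]\label{thm-2}
Let $d=1$. Then \textup{(BJO)} holds if and only if \eqref{pq} holds and either $p=\infty$ or the inequality \eqref{conj} is strict.
\end{theorem}

In higher dimensions the range depends on $d$. We measure the failure of the Weyl condition by
\[
\gamma(r)=\max\Big\{0,\ \frac1r-\frac1q,\ \frac1{r'}-\frac1q\Big\}.
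\]

\begin{theorem}[Characterization of BJO on $M^r$]\label{thm-3}
Let $d\ge2$ and $r_1=r_2=r$. If \textup{(BJO)} holds, then \eqref{pq} holds and
\begin{equation}\label{new}
\gamma(r)=0\qquad\text{or}\qquad(2d-1)\gamma(r)<\frac1p .
\end{equation}
Conversely, \eqref{pq} and \eqref{new} imply \textup{(BJO)} if $q\le2$, or if $r\notin(\frac{2d-1}d,\frac{2d-1}{d-1})$. For the remaining $q$ and $r$, \textup{(BJO)} holds when $\frac1p+\frac{2d-1}q>d$.
\end{theorem}

For example, all Born--Jordan operators with symbols in $L^2(\R^{2d})$ are bounded on $M^r$ exactly when $|\frac1r-\frac12|<\frac1{4d-2}$. For Weyl operators this happens only when $r=2$. For mixed norms we have the following result.

\begin{theorem}[BJO with mixed norms]\label{thm-4}
Let $d\ge1$.
\begin{enumerate}
\item[(i)] \textup{(BJO)} holds for all $r_1,r_2$ if and only if $q=1$ or $\frac{2d-1}{q'}<\frac1p$.
\item[(ii)] \textup{(BJO)} implies \eqref{pq}, and for $i=1,2$ it implies that $\gamma(r_i)=0$ or $d\gamma(r_i)<\frac1p$.
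\item[(iii)] \textup{(BJO)} holds if $q\le2$, \eqref{pq} holds and $d(\gamma(r_1)+\gamma(r_2))<\frac1p$.
\end{enumerate}
\end{theorem}

Thus the conditions in (ii) are also sufficient when $q\le2$ and $\gamma(r_1)\gamma(r_2)=0$. For $(p,q)=(1,\infty)$ we have $\gamma(r_i)\ge\frac12$, so (ii) disproves the conjecture for every $(r_1,r_2)$ when $d\ge2$.

These theorems decide the conjecture in every dimension, but for $d\ge2$ they do not give the whole range of (BJO). A gap between our necessary and sufficient conditions remains on $M^r$ when $q>2$ and $\frac{2d-1}d<r<\frac{2d-1}{d-1}$, which includes $r=2$. A gap also remains for $r_1\ne r_2$ when $q>2$ or $\gamma(r_1)\gamma(r_2)>0$.

Our last theorem shows that (BJM) with $d\ge2$ contains the Kakeya problem. Let $K_\delta F(e)$ be the supremum of the averages of $|F|$ over the $\delta$-neighborhoods of unit segments parallel to $e\in S^{d-1}$. The Kakeya maximal conjecture in $\R^d$ (see \cite{Bourgain}) states that
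\begin{equation}\label{kak}
\|K_\delta F\|_{L^d(S^{d-1})}\le C_\epsilon\delta^{-\epsilon}\|F\|_{L^d(\R^d)},\qquad0<\delta<1,\ \epsilon>0.
\end{equation}

\begin{theorem}[BJM and the Kakeya maximal function]\label{thm-5}
Let $d\ge2$. Then \eqref{kak} is equivalent to
\begin{equation}\label{kakBJ}
\WB:\calM^{\infty,1}(\R^d)\times\calM^{d,1}(\R^d)\longrightarrow M^{\infty,q}(\R^{2d})\qquad\text{for all }q>d.
\end{equation}
\end{theorem}

The estimate \eqref{kak} is due to C\'ordoba \cite{Cordoba} for $d=2$, and a proof for $d=3$ is given in the preprint \cite{OAI}. Neither result is used in our proofs.

Section 2 collects time-frequency formulas and a counting lemma. Section 3 contains the discretization of (BJM). In Section 4 we separate the discrete inequalities and prove Theorem \ref{thm-1}. Section 5 treats higher dimensions and ends with the proof of Theorem \ref{thm-5}. Theorems \ref{thm-2}--\ref{thm-4} are deduced in Section 6.

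\textbf{Notations:} We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$, the exponents and fixed auxiliary functions, and $A\sim B$ if also $B\lesssim A$. We put $\jp n=(1+|n|^2)^{1/2}$, and $[z]$ is the coordinatewise integer part of $z$. For $n=(n_1,n_2)\in\R^d\times\R^d$ we write
\[
Jn=(n_2,-n_1),\qquad\tilde n=(n_1,-n_2).
\]
In $L^{p,q}$ and $l^{p,q}$ the inner norm is the one in the first variable. The Fourier multiplier with symbol $m$ is $m(D)$. By monotone convergence, it suffices to prove inequalities for nonnegative sequences when the sequences are finitely supported.

\section{PRELIMINARIES}

\subsection{Time-frequency representations}
Let $\pi(z)\varphi(t)=e^{2\pi iz_2\cdot t}\varphi(t-z_1)$, and let $V_\varphi f(z)=\langle f,\pi(z)\varphi\rangle$ be the short-time Fourier transform. From now on $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$. We recall two formulas from \cite[Lemmas 2.2 and 2.4]{GCFZ}. With $\Phi=W_0(\varphi,\varphi)$,
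\begin{align}
|V_\Phi W_0(f,g)(z,\zeta)|&=|V_\varphi f(z_1,z_2+\zeta_1)|\,|V_\varphi g(z_1+\zeta_2,z_2)|,\label{stft}\\
\mathscr FW_\tau(f,g)(\zeta)&=e^{-2\pi i\tau\zeta_1\cdot\zeta_2}V_gf(-J\zeta).\label{four}
\end{align}
By \eqref{four},
\[
\WB(f,g)=\theta(D)W_0(f,g),\qquad\theta(\zeta)=\int_0^1e^{-2\pi i\tau\zeta_1\cdot\zeta_2}\,d\tau .
\]
Expanding the product in the exponent gives
\begin{equation}\label{theta}
\theta(Jn+\eta)=\int_0^1e^{2\pi i\tau(n_1\cdot n_2+\tilde n\cdot\eta-\eta_1\cdot\eta_2)}\,d\tau .
\end{equation}
Exchanging $f$ and $g$, or taking their Fourier transforms, replaces $\tau$ by $1-\tau$. This yields
\begin{equation}\label{sym}
\WB(g,f)=\overline{\WB(f,g)},\qquad\WB(\hat f,\hat g)(x,\xi)=\WB(f,g)(-\xi,x).
\end{equation}

\subsection{Function spaces and Gabor sums}
The space $M^{p,q}$ consists of the tempered distributions $f$ with $\|f\|_{M^{p,q}}=\|V_\phi f\|_{L^{p,q}}<\infty$, and $M^r=M^{r,r}$. Different nonzero Schwartz windows $\phi$ give equivalent norms. The space is invariant under complex conjugation and invertible linear changes of variables. We use the following facts from \cite[Chapters 11 and 12]{Gro}.

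First, for Schwartz functions $\Psi$ and $\Phi\ne0$,
\begin{equation}\label{window}
|V_\Psi U|\lesssim|V_\Phi U|*|V_\Psi\Phi|.
\end{equation}
Second, the $M^{p,q}$ norm of a tempered distribution is equivalent to the supremum of its pairings with Schwartz functions in the unit ball of $M^{p',q'}$. Third, for $\phi\in\calS(\R^d)$ and $1$-separated $\Lambda\subset\R^{2d}$,
\begin{equation}\label{synth}
\Big\|\sum_{k\in\Z^{2d}}a_k\pi(k)\phi\Big\|_{M^{p,q}}\lesssim\|a\|_{l^{p,q}},\qquad
\Big\|\sum_{k\in\Lambda}a_k\pi(k)\phi\Big\|_{M^r}\lesssim\|a\|_{l^r(\Lambda)}.
\end{equation}
Both estimates follow from $|V_\varphi(\pi(k)\phi)(z)|=|V_\varphi\phi(z-k)|$.

\subsection{Tubes and the cone}
We have $0\in T_n$, $T_{-n}=T_n-n$ and $\#T_n\sim\jp n$. Young's inequality therefore gives
\begin{equation}\label{young}
\Big\|\frac1{\jp n}\sum_{h\in T_n}u(\cdot+h)\Big\|_{l^p}\lesssim\jp n^{\frac1p-\frac1s}\|u\|_{l^s},\qquad1\le s\le p\le\infty.
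\end{equation}
Let $C_0\ge1$ be a large constant depending only on $d$. It is fixed in the proof of Proposition \ref{pp-up}. Put
\[
\Gamma=\{n\in\Z^{2d}:|n_1\cdot n_2|\le C_0\jp n\},\qquad
\omega(n)=\begin{cases}0,&n\in\Gamma,\\|n_1\cdot n_2|^{-1},&n\notin\Gamma.\end{cases}
\]

\begin{lemma}\label{lm-cone}
A cube of side $\rho\ge1$ contains $O(\rho^{2d-1})$ points of $\Gamma$. For $s>2d-1$, the sequences $\jp n^{-1}\one_\Gamma(n)$ and $\omega(n)$ belong to $l^s(\Z^{2d})$.
\end{lemma}

\begin{proof}
By symmetry, consider only those $n\ne0$ whose largest coordinate in modulus is $n_{1,j}$, the $j$-th coordinate of $n_1$. Then $|n_{1,j}|\sim\jp n$. Fix all coordinates except $n_{2,j}$. As $n_{2,j}$ varies, $n_1\cdot n_2$ runs through an arithmetic progression of step $|n_{1,j}|$. So $O(1)$ values of $n_{2,j}$ give a point of $\Gamma$, which proves the first claim. Since $s>1$, the sum of $\omega(n)^s$ over the other values is $O(|n_{1,j}|^{-s})$. There are $O(R^{2d-1})$ choices of the fixed coordinates with $|n_{1,j}|\sim R$. Summing over dyadic $R$ proves the second claim.
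\end{proof}

\section{Discretizations by time-frequency tools}

\subsection{Sufficient discrete inequalities}
For nonnegative sequences $a,b$ on $\Z^{2d}$ and $l,n\in\Z^{2d}$, put
\[
u_n(l)=a(l+n)b(l),\qquad Y(a,b)(l,n)=\frac1{\jp n}\sum_{h\in T_{\tilde n}}u_n(l+h).
\]

\begin{proposition}\label{pp-up}
Suppose that, for all nonnegative $a,b$,
\begin{align}
\|\one_\Gamma(n)Y(a,b)(l,n)\|_{l^{p,q}}&\lesssim\|a\|_{l^{p_1,q_1}}\|b\|_{l^{p_2,q_2}},\label{A}\\
\|\omega(n)u_n(l)\|_{l^{p,q}}&\lesssim\|a\|_{l^{p_1,q_1}}\|b\|_{l^{p_2,q_2}}.\label{B}
\end{align}
Then \textup{(BJM)} holds. In particular, \textup{(BJM)} holds if \eqref{A} is true with $\one_\Gamma$ omitted.
\end{proposition}

\begin{proof}
Let $F=|V_\varphi f|*\jp\cdot^{-2d-1}$ and $G=|V_\varphi g|*\jp\cdot^{-2d-1}$. Each of these functions takes comparable values at points a bounded distance apart. Hence their restrictions $a,b$ to $\Z^{2d}$ satisfy
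\[
\|a\|_{l^{p_1,q_1}}\lesssim\|f\|_{M^{p_1,q_1}},\qquad\|b\|_{l^{p_2,q_2}}\lesssim\|g\|_{M^{p_2,q_2}}.
\]

Take a window $\Psi$ with $\hat\Psi$ real and supported in $[-1,1]^{2d}$. Then $|V_\Psi U(z,\zeta)|=|\hat\Psi(D-\zeta)U(z)|$ for every $U$. The two arguments on the right of \eqref{stft} define an invertible linear change of variables in $\R^{4d}$, and $V_\Psi\Phi$ is a Schwartz function. So \eqref{stft} and \eqref{window} give
\[
|V_\Psi W_0(f,g)(z,\zeta)|\lesssim F(z_1,z_2+\zeta_1)\,G(z_1+\zeta_2,z_2).
\]
Fix $n\in\Z^{2d}$ and $\zeta\in Jn+[0,1)^{2d}$, and let $U=\hat\Psi(D-\zeta)W_0(f,g)$. The last estimate becomes
\begin{equation}\label{U}
|U(z+(n_1,0))|\lesssim F(z+n)G(z).
\end{equation}
Choose $\chi\in C_c^\infty(\R^{2d})$ equal to $1$ on $[-1,2]^{2d}$. Then
\[
\hat\Psi(D-\zeta)\WB(f,g)=E_n*U,\qquad\widehat{E_n}(Jn+\eta)=\chi(\eta)\theta(Jn+\eta).
\]

\textbf{Case 1: $n\in\Gamma$.} The functions $\chi(\eta)e^{-2\pi i\tau\eta_1\cdot\eta_2}$, $0\le\tau\le1$, form a bounded set in $\calS$. By \eqref{theta},
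\[
|E_n(z)|\lesssim\int_0^1\jp{z+\tau\tilde n}^{-2d-1}\,d\tau .
\]
With \eqref{U}, this gives
\[
\|E_n*U\|_{L^p}\lesssim\Big\|\int_0^1|U(\cdot+\tau\tilde n)|\,d\tau\Big\|_{L^p}
\lesssim\Big\|\int_0^1u_n(\cdot+[\tau\tilde n])\,d\tau\Big\|_{l^p}.
\]
The point $[\tau\tilde n]$ lies in $T_{\tilde n}$, and it takes each value on a set of $\tau$ of measure $O(\jp n^{-1})$. Hence $\|E_n*U\|_{L^p}\lesssim\|Y(a,b)(\cdot,n)\|_{l^p}$.

\textbf{Case 2: $n\notin\Gamma$.} Let $P(\eta)=n_1\cdot n_2+\tilde n\cdot\eta-\eta_1\cdot\eta_2$. On the support of $\chi$, the polynomial $P-n_1\cdot n_2$ and its derivatives are $O(\jp n)$. We fix $C_0$ so large that $|P|\ge|n_1\cdot n_2|/2$ there for all $n\notin\Gamma$. Then the functions $(n_1\cdot n_2)\chi/P$ form a bounded set in $C_c^\infty$. By \eqref{theta},
\[
\chi(\eta)\theta(Jn+\eta)=\frac{\chi(\eta)}{2\pi iP(\eta)}\big(e^{2\pi in_1\cdot n_2}e^{2\pi i\tilde n\cdot\eta}e^{-2\pi i\eta_1\cdot\eta_2}-1\big).
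\]
The factor $e^{2\pi i\tilde n\cdot\eta}$ only translates the inverse Fourier transform. Hence $\|E_n\|_{L^1}\lesssim\omega(n)$, and $\|E_n*U\|_{L^p}\lesssim\omega(n)\|u_n\|_{l^p}$ by \eqref{U}.

The cubes $Jn+[0,1)^{2d}$ tile $\R^{2d}$. Taking the $L^q$ norm in $\zeta$, we bound $\|\WB(f,g)\|_{M^{p,q}}$ by the sum of the left sides of \eqref{A} and \eqref{B}. The last assertion follows from $\omega(n)u_n(l)\le Y(a,b)(l,n)$.
\end{proof}

\subsection{Necessary discrete inequalities}
We test (BJM) with two kinds of Gabor sums. The first kind lives on a coordinate subspace of the phase space.

\begin{proposition}\label{pp-low}
If \textup{(BJM)} holds, then \eqref{Xineq} holds on $\Z^d$ for $(s_1,s_2)=(p_1,p_2)$ and for $(s_1,s_2)=(q_1,q_2)$.
\end{proposition}

\begin{proof}
Choose $\phi\in\calS(\R^d)$ with $\phi\ge0$, $\phi\ge1$ on $[-4,4]^d$, and $\hat\phi$ supported in the unit ball. For finitely supported $\alpha,\beta\ge0$, set
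\[
f=\sum_k\alpha(k)\phi(\cdot-k),\qquad g=\sum_k\beta(k)\phi(\cdot-k),
\]
\[
H(x,t)=\int_0^1f(x+\tau t)g(x-(1-\tau)t)\,d\tau .
\]
Then $\WB(f,g)$ is the Fourier transform of $H$ in $t$. It is supported in $|\xi|\le1$, and its spectrum in $x$ lies in $B(0,2)$. Take $\Psi=\psi_1\otimes\psi_2$, where $\hat\psi_1=1$ on $B(0,3)$ and $\psi_2=1$ on $B(0,2)$. For $|z_2|\le1$ and $|\zeta_1|\le1$, Fourier inversion gives
\[
|V_\Psi\WB(f,g)(z,\zeta)|=H(z_1,-\zeta_2).
\]
Hence $\|\WB(f,g)\|_{M^{p,q}}\gtrsim\|H\|_{L^{p,q}}$.

Let $t\in n+[0,1)^d$, $x\in l+n+[0,1)^d$ and $h\in T_n$. The set of $\tau\in[0,1]$ with $|h-\tau n|_\infty\le2$ has measure $\gtrsim\jp n^{-1}$. For such $\tau$,
\[
|x+\tau t-(l+h+n)|_\infty\le4,\qquad|x-(1-\tau)t-(l+h)|_\infty\le4 .
\]
All terms in $H$ are nonnegative, so $H(x,t)\gtrsim X(\alpha,\beta)(l,n)$. Therefore
\[
\|X(\alpha,\beta)\|_{l^{p,q}}\lesssim\|\WB(f,g)\|_{M^{p,q}}\sim\|\WB(\hat f,\hat g)\|_{M^{p,q}},
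\]
where the last step uses \eqref{sym}. By \eqref{synth}, $\|f\|_{M^{p_1,q_1}}\lesssim\|\alpha\|_{l^{p_1}}$ and $\|\hat f\|_{M^{p_1,q_1}}\lesssim\|\alpha\|_{l^{q_1}}$, and likewise for $g$. It remains to apply (BJM) to $(f,g)$ and to $(\hat f,\hat g)$.
\end{proof}

The second kind is spread over the whole cone $n_1\cdot n_2=0$.

\begin{proposition}\label{pp-low2}
If \textup{(BJM)} holds with $p_1=q_1=r>q$, then
\[
(2d-1)\Big(\frac1q-\frac1r\Big)<\frac1{p'}.
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be a maximal $1$-separated subset of $\{n\in\R^{2d}:n_1\cdot n_2=0,\ |n|\ge1\}$. For large $R$ it has $\gtrsim R^{2d-1}$ points in $B(0,R)$. For $n\in\Lambda$ put $F_n=\WB(\pi(n)\varphi,\varphi)$. By \eqref{four} and \eqref{theta},
\[
\widehat{F_n}(Jn+\eta)=e^{-2\pi in_1\cdot\eta_1}\,V_\varphi\varphi(-J\eta)\int_0^1e^{2\pi i\tau(\tilde n\cdot\eta-\eta_1\cdot\eta_2)}\,d\tau .
\]
Since $V_\varphi\varphi(0)=1$, there is $c\in(0,\frac12)$, independent of $n$, such that the product of the last two factors has real part at least $\frac12$ whenever $|\eta|\le c$ and $|\tilde n\cdot\eta|\le c$.

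Fix a nonzero smooth $\psi\ge0$ supported in $B(0,c)$. Let $L_n$ be the linear map that multiplies $\tilde n$ by $|n|$ and fixes $\tilde n^\perp$ pointwise. Define $\Xi_n$ by
\[
\widehat{\Xi_n}(Jn+\eta)=e^{-2\pi in_1\cdot\eta_1}\psi(L_n\eta).
\]
Then $|\langle F_n,\Xi_n\rangle|\gtrsim|n|^{-1}$ and $\|\Xi_n\|_{L^{p'}}\sim|n|^{-1+1/p'}$. Take a window $\Psi$ with $\hat\Psi$ real and equal to $1$ on $B(0,1)$. For $|\zeta-Jn|\le c$ we have $\langle F_n,\Xi_n\rangle=\langle\hat\Psi(D-\zeta)F_n,\Xi_n\rangle$. H\"older's inequality gives
\begin{equation}\label{Fn}
\|V_\Psi F_n(\cdot,\zeta)\|_{L^p}\gtrsim|n|^{-1/p'},\qquad|\zeta-Jn|\le c .
\end{equation}

Now let $f=\sum_{n\in\Lambda}\varepsilon_na_n\pi(n)\varphi$, with $a$ finitely supported and independent random signs $\varepsilon_n$. Since $\mathbb E[\varepsilon_n\WB(f,\varphi)]=a_nF_n$, Jensen's inequality shows that
\[
\mathbb E\|V_\Psi\WB(f,\varphi)(\cdot,\zeta)\|_{L^p}^q\ge|a_n|^q\|V_\Psi F_n(\cdot,\zeta)\|_{L^p}^q .
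\]
Integrate this over the disjoint balls $B(Jn,c)$. By \eqref{Fn}, (BJM) and \eqref{synth},
\[
\big\||n|^{-1/p'}a_n\big\|_{l^q(\Lambda)}\lesssim\|a\|_{l^r(\Lambda)} .
\]
By the converse of H\"older's inequality, $|n|^{-1/p'}\in l^s(\Lambda)$ with $\frac1s=\frac1q-\frac1r$. The growth of $\Lambda$ forces $s/p'>2d-1$.
\end{proof}

\section{Separation of the discrete inequalities: dimension one}

\subsection{Sharp exponents for tube averages}

\begin{lemma}\label{lm-test}
Let $d\ge1$. If \eqref{Xineq} holds, then $\frac1{s_1}+\frac1{s_2}\ge\frac1p+\frac1q$, and for $i=1,2$,
\[
s_i\le q\qquad\text{or}\qquad d\Big(\frac1q-\frac1{s_i}\Big)<\frac1{p'}.
\]
\end{lemma}

\begin{proof}
\textbf{Test 1.} Let $\alpha=\beta$ be the indicator of $[-4R,4R]^d$, $R\ge1$. Then $X(\alpha,\beta)(l,n)\gtrsim1$ for $|l|_\infty,|n|_\infty\le R$. Letting $R\to\infty$ gives the first condition.

\textbf{Test 2.} Let $\beta=\one_{\{0\}}$. Then $X(\alpha,\beta)(l,n)=\jp n^{-1}\alpha(n)\one_{T_n}(-l)$, and \eqref{Xineq} says that $\|\jp n^{-1/p'}\alpha\|_{l^q}\lesssim\|\alpha\|_{l^{s_1}}$. If $s_1>q$, this requires $\jp n^{-1/p'}\in l^s(\Z^d)$ with $\frac1s=\frac1q-\frac1{s_1}$. That is the condition for $i=1$. The choice $\alpha=\one_{\{0\}}$ gives the condition for $i=2$.
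\end{proof}

For $d=1$ these tests are sharp. To sum over scales at the critical exponents we use a standard decomposition from real interpolation, as in \cite{KT}.

\begin{proposition}\label{pp-X}
Let $d=1$ and $\lambda=\frac1p+\frac1q$. Then \eqref{Xineq} holds if and only if $\frac1{s_1}+\frac1{s_2}\ge\lambda$ and either $p=1$ or $\min\{\frac1{s_1},\frac1{s_2}\}>\lambda-1$.
\end{proposition}

\begin{proof}
\textbf{``Only if'' part.} For $p>1$, each alternative in Lemma \ref{lm-test} gives $\frac1{s_i}>\lambda-1$.

\textbf{``If'' part.} Write $v_n(l)=\alpha(l+n)\beta(l)$. By \eqref{young}, $\|X(\alpha,\beta)(\cdot,n)\|_{l^p}\lesssim\|v_n\|_{l^p}$. The claim therefore follows from H\"older's inequality if $q=\infty$, and from Young's inequality if $p=1$. Assume now that $p>1$ and $q<\infty$, so that $\frac1p<\lambda<1+\frac1q$.

The intervals $[\lambda-\frac1{s_2},\frac1{s_1}]$, $[0,\lambda]$ and $(\lambda-1,1)$ meet pairwise, hence they have a common point $t$. We may replace $(\frac1{s_1},\frac1{s_2})$ by $(t,\lambda-t)$, since this does not increase the right side of \eqref{Xineq}. So we assume that
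\[
\frac1{s_1}+\frac1{s_2}=\lambda,\qquad s_1,s_2>1.
\]

For $j\ge0$, let $X_j(\alpha,\beta)$ be the $l^{p,q}$ norm of $X(\alpha,\beta)$ restricted to $2^j\le\jp n<2^{j+1}$. We claim that if $t_1,t_2\in[0,1]$ and $t=t_1+t_2\in[\frac1p,1+\frac1q]$, then
\begin{equation}\label{scale}
X_j(\alpha,\beta)\lesssim2^{j(\lambda-t)}\|\alpha\|_{l^{1/t_1}}\|\beta\|_{l^{1/t_2}} .
\end{equation}
If $t\le1$, use \eqref{young} with $s=1/t$ and H\"older's inequality for $v_n$. The sum over $n$ then costs $2^{j/q}$. If $t>1$, use \eqref{young} with $s=1$. By Young's inequality, the $l^{1/(t-1)}$ norm of $n\mapsto\|v_n\|_{l^1}$ is at most $\|\alpha\|_{l^{1/t_1}}\|\beta\|_{l^{1/t_2}}$. H\"older's inequality in $n$ then costs $2^{j(1/q-t+1)}$. This proves \eqref{scale}.

Suppose first that $s_1,s_2<\infty$. Let $\alpha_1^*\ge\alpha_2^*\ge\cdots$ be the decreasing rearrangement of $\alpha$. Write $\alpha=\sum_{\mu\ge0}\alpha_\mu$, where $\alpha_\mu$ retains the terms whose rank lies in $[2^\mu,2^{\mu+1})$. With $A_\mu=2^{\mu/s_1}\alpha^*_{2^\mu}$ we have
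\[
\|A\|_{l^{s_1}}\lesssim\|\alpha\|_{l^{s_1}},\qquad\|\alpha_\mu\|_{l^{1/t_1}}\le2^{\mu(t_1-1/s_1)}A_\mu .
\]
Define $\beta_\nu$ and $B_\nu$ in the same way. By \eqref{scale},
\[
X_j(\alpha_\mu,\beta_\nu)\lesssim2^{(\mu-j)(t_1-1/s_1)}\,2^{(\nu-j)(t_2-1/s_2)}A_\mu B_\nu .
\]
For a small fixed $\epsilon>0$, all four choices $t_i=\frac1{s_i}\pm\epsilon$ are allowed. Taking the best one for each $(\mu,\nu)$, we obtain
\[
X_j(\alpha,\beta)\lesssim\tilde A_j\tilde B_j,\qquad\tilde A_j=\sum_\mu2^{-\epsilon|\mu-j|}A_\mu,\quad\tilde B_j=\sum_\nu2^{-\epsilon|\nu-j|}B_\nu .
\]
If $s_1=\infty$, we do not decompose $\alpha$, and we take $t_1=0$ and $\tilde A_j=\|\alpha\|_{l^\infty}$. The case $s_2=\infty$ is the same. Since $1/\lambda\le q$, in every case
\[
\|X(\alpha,\beta)\|_{l^{p,q}}\lesssim\|\tilde A\tilde B\|_{l^{1/\lambda}}\le\|\tilde A\|_{l^{s_1}}\|\tilde B\|_{l^{s_2}}\lesssim\|\alpha\|_{l^{s_1}}\|\beta\|_{l^{s_2}},
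\]
where $l^{1/\lambda}$ is allowed to be a quasi-Banach space.
\end{proof}

\subsection{Separation of the mixed-norm inequalities}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Proposition \ref{pp-low} shows that (i) implies (ii). Proposition \ref{pp-X} shows that (ii) and (iii) are equivalent. Assuming both, we verify \eqref{A} and \eqref{B}. Put
\[
\alpha(k)=\|a(\cdot,k)\|_{l^{p_1}},\qquad\beta(k)=\|b(\cdot,k)\|_{l^{p_2}}.
\]
Since $d=1$, there is a constant $C$ such that each $n\in\Gamma$ satisfies $|n_2|\le C$ or $|n_1|\le C$. Note also that $T_{\tilde n}\subset T_{n_1}\times T_{-n_2}$.

\textbf{Case 1: $|n_2|\le C$.} Here
\[
Y(a,b)(l,n)\le\sum_{|h_2|\le C+1}X\big(a(\cdot,l_2+h_2+n_2),b(\cdot,l_2+h_2)\big)(l_1,n_1).
\]
Fix one of the finitely many pairs $(n_2,h_2)$, and let $s=\min\{p,q\}$. The $l^p$ norm in $l_2$ is at most the $l^s$ norm. By Minkowski's inequality, the latter may be moved outside the $l^q$ norm in $n_1$. So \eqref{Xineq} with $(p_1,p_2)$ bounds this term by $C'\|\alpha(\cdot+n_2)\beta\|_{l^s}$. This is at most $C'\|\alpha\|_{l^{q_1}}\|\beta\|_{l^{q_2}}$, because $\frac1{q_1}+\frac1{q_2}\ge\frac1s$.

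\textbf{Case 2: $|n_1|\le C$.} Use the inequalities of Minkowski and H\"older in $l_1$, together with $T_{-n_2}=T_{n_2}-n_2$. This gives
\[
\|Y(a,b)((\cdot,l_2),n)\|_{l^p}\lesssim X(\alpha,\beta)(l_2-n_2,n_2).
\]
Now apply \eqref{Xineq} with $(q_1,q_2)$. This finishes the proof of \eqref{A}.

\textbf{Case 3: $n\notin\Gamma$.} By Lemma \ref{lm-cone}, $\omega\in l^s$ for every $s>1$. If $q>1$, then \eqref{B} follows from H\"older's inequality $\|u_n\|_{l^p}\le\|a\|_{l^{p_1,q_1}}\|b\|_{l^{p_2,q_2}}$. If $q=1$, let $s=\max\{p_1,q_1,p_2,q_2\}$. By (iii), either $s=p=1$ or $s<p$. In both cases $s\le p$ and $s'>1$. Hence
\[
\sum_n\omega(n)\|u_n\|_{l^p}\le\|\omega\|_{l^{s'}}\|u_n(l)\|_{l^{s,s}}=\|\omega\|_{l^{s'}}\|a\|_{l^s}\|b\|_{l^s},
\]
and \eqref{B} follows. Proposition \ref{pp-up} now gives (i).
\end{proof}

\section{Sharp exponents in higher dimensions}

\subsection{A square estimate for tube averages}
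In this subsection and the next, $a\in l^{r_1,r_2}$ and $b\in l^{r_1',r_2'}$. We abbreviate their norms to $\|a\|$ and $\|b\|$, and we put
\[
\Delta_q(r)=\max\Big\{0,\ \frac1q-\frac1r,\ \frac1q-\frac1{r'}\Big\}.
\]
In particular, $\Delta_2(r)=|\frac12-\frac1r|$. By \eqref{young} and H\"older's inequality,
\begin{equation}\label{triv}
\|u_n\|_{l^1}\le\|a\|\|b\|,\qquad\|Y(a,b)(\cdot,n)\|_{l^p}\lesssim\jp n^{-1/p'}\|a\|\|b\|.
\end{equation}

To go further we expand the square of $Y$. We then use the observation, familiar from the Kakeya problem, that two distant points of a tube nearly determine its direction. The next lemma is the form in which we need it.

\begin{lemma}\label{lm-holder}
Let $\Omega\subset\Z^N$, and let $h:\Omega\to\Z^N$ take each value at most $L$ times. Then for nonnegative sequences $\alpha_1,\alpha_2,\beta_1,\beta_2$,
\[
\sum_{n\in\Omega}\sum_{l\in\Z^N}\alpha_1(l+n)\beta_1(l)\,\alpha_2(l+h(n)+n)\beta_2(l+h(n))
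\le L^{2\Delta_2(r)}\prod_{i=1}^2\|\alpha_i\|_{l^r}\|\beta_i\|_{l^{r'}} .
\]
\end{lemma}

\begin{proof}
The substitution $l\mapsto l-n$ exchanges the roles of $\alpha_i$ and $\beta_i$, so we may assume $r\ge2$. We have
\[
\sum_{n\in\Omega}\sum_l\beta_1(l)^{r'}\beta_2(l+h(n))^{r'}\le L\|\beta_1\|_{l^{r'}}^{r'}\|\beta_2\|_{l^{r'}}^{r'},
\]
which settles the case $r=\infty$. For $r<\infty$, write the summand as
\[
\big(\alpha_1^r\beta_1^{r'}\big)^{1/r}\big(\alpha_2^r\beta_2^{r'}\big)^{1/r}\big(\beta_1^{r'}\beta_2^{r'}\big)^{1-2/r},
\]
with the same arguments as in the statement. The sum of $\alpha_i^r\beta_i^{r'}$ over $l$ and $n$ is at most $\|\alpha_i\|_{l^r}^r\|\beta_i\|_{l^{r'}}^{r'}$. For $i=2$, translate $l$ by $h(n)$ first. H\"older's inequality completes the proof.
\end{proof}

\begin{proposition}\label{pp-Y}
Let $2\le q<\infty$ and $p\ge q'$. Consider either of the following settings:
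\begin{enumerate}
\item[(a)] $\Omega=\Z^{2d}$ and $\kappa_0=d(\Delta_q(r_1)+\Delta_q(r_2))$;
\item[(b)] $\Omega=\Gamma$, $r_1=r_2=r$ and $\kappa_0=(2d-1)\Delta_q(r)$.
\end{enumerate}
If $\kappa\ge\frac1q$ and $\kappa>\kappa_0$, then
\begin{equation}\label{Yw}
\big\|\one_\Omega(n)\jp n^{\frac1{p'}-\kappa}\,Y(a,b)(l,n)\big\|_{l^{p,q}}\lesssim\|a\|\|b\|.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Case 1: $q=2$.} Put
\[
Q(n)=\frac1{\jp n}\sum_{h\in T_{\tilde n}-T_{\tilde n}}\ \sum_lu_n(l)u_n(l+h).
\]
Expanding the square gives
\[
\|Y(a,b)(\cdot,n)\|_{l^2}^2\lesssim Q(n),\qquad\|Y(a,b)(\cdot,n)\|_{l^\infty}^2\le\jp n^{-1}Q(n).
\]
Since $p\ge2$, it follows that $\jp n^{2/p'}\|Y(a,b)(\cdot,n)\|_{l^p}^2\lesssim\jp nQ(n)$. So it suffices to show that
\begin{equation}\label{Qsum}
\sum_{n\in\Omega}\jp n^{1-2\kappa}Q(n)\lesssim\|a\|^2\|b\|^2 .
\end{equation}

If $h\in T_{\tilde n}-T_{\tilde n}$, then $|h-[s\tilde n]|_\infty\le4$ for a set of $s\in[-1,1]$ of measure $\gtrsim\jp n^{-1}$. Hence
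\[
Q(n)\lesssim\sum_{e\in\Z^{2d},\,|e|_\infty\le4}\ \int_{-1}^1\sum_lu_n(l)\,u_n(l+[s\tilde n]+e)\,ds .
\]
Fix $s\ne0$, $e$ and $R\ge1$. Restrict $n$ to $|n|_\infty\le R$, and let $\rho=\min\{|s|^{-1},R\}\ge1$. Each level set of $h(n)=[s\tilde n]+e$ lies in a cube of side $2\rho$.

In setting (b), Lemma \ref{lm-cone} allows us to apply Lemma \ref{lm-holder} with $L\lesssim\rho^{2d-1}$. In setting (a), we have $h(n)=(h_1(n_1),h_2(n_2))$, and each $h_i$ takes each value $O(\rho^d)$ times. We apply Lemma \ref{lm-holder} first in $(l_1,n_1)$ with exponent $r_1$, and then in $(l_2,n_2)$ with exponent $r_2$. In both settings we obtain
\[
\sum_{n\in\Omega,\ |n|_\infty\le R}Q(n)\lesssim\|a\|^2\|b\|^2\int_{-1}^1\min\{|s|^{-1},R\}^{2\kappa_0}\,ds\lesssim R^{2\kappa_1-1}\|a\|^2\|b\|^2
\]
for every $\kappa_1$ with $\kappa_1\ge\frac12$ and $\kappa_1>\kappa_0$. If $\kappa=\frac12$, take $\kappa_1=\frac12$ and let $R\to\infty$. If $\kappa>\frac12$, take $\kappa_1<\kappa$ and sum over dyadic shells. This proves \eqref{Qsum}.

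\textbf{Case 2: $2<q<\infty$.} Let $\vartheta=2/q$. Since $\frac\vartheta2\le\frac1{p'}\le1$, we can write
\[
\frac1{p'}=\frac\vartheta{\bar p'}+\frac{1-\vartheta}{\hat p'},\qquad\bar p\in[2,\infty],\quad\hat p\in[1,\infty].
\]
We can also write
\[
\frac1{r_i}=\frac\vartheta{\bar r_i}+\frac{1-\vartheta}{\hat r_i},\qquad\Delta_2(\bar r_i)=\frac{\Delta_q(r_i)}\vartheta,\quad\bar r_i,\hat r_i\in[1,\infty].
\]
Indeed, take $\hat r_i=\infty$ if $r_i>q$, take $\hat r_i=1$ if $r_i<q'$, and take $\bar r_i=2$ otherwise.

Case 1 applies to $(\bar p,\bar r_1,\bar r_2)$ with $\kappa/\vartheta$ in place of $\kappa$. The second estimate in \eqref{triv}, for $(\hat p,\hat r_1,\hat r_2)$, is \eqref{Yw} with $q=\infty$ and $\kappa=0$. Bilinear complex interpolation in weighted mixed-norm spaces (see \cite{BP}) gives \eqref{Yw}. Since $Y$ is positive, this step is just H\"older's inequality.
\end{proof}

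\subsection{Sufficient conditions for BJM}

\begin{theorem}\label{thm-suff}
Let $d\ge1$ and $\frac1p+\frac1q\le1$. Then $\WB:\calM^{r_1,r_2}\times\calM^{r_1',r_2'}\to M^{p,q}$ is bounded in each of the following cases:
\begin{enumerate}
\item[(i)] $q=\infty$ or $\frac{2d-1}q<\frac1{p'}$;
\item[(ii)] $2\le q<\infty$ and $d(\Delta_q(r_1)+\Delta_q(r_2))<\frac1{p'}$;
\item[(iii)] $r_1=r_2=r$, $2\le q<\infty$ and $(2d-1)\Delta_q(r)<\frac1{p'}$;
\item[(iv)] $r_1=r_2=r$, $q<2$ and
\[
(2d-1)\Big(\frac1q-\frac12\Big)+\max\Big\{\frac12,(2d-1)\Delta_2(r)\Big\}<\frac1{p'}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition \ref{pp-up}.

In case (i), Lemma \ref{lm-cone} shows that $\jp n^{-1/p'}\one_\Gamma$ and $\omega$ belong to $l^q$. So \eqref{A} and \eqref{B} follow from \eqref{triv}.

In case (ii), Proposition \ref{pp-Y}(a) with $\kappa=1/p'$ gives \eqref{A} with $\one_\Gamma$ omitted.

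In case (iii), Proposition \ref{pp-Y}(b) with $\kappa=1/p'$ gives \eqref{A}. In case (iv) we have $p>2$. Choose $\kappa$ with
\[
\max\Big\{\frac12,(2d-1)\Delta_2(r)\Big\}<\kappa<\frac1{p'}-(2d-1)\Big(\frac1q-\frac12\Big).
\]
By Lemma \ref{lm-cone}, $\jp n^{\kappa-1/p'}\one_\Gamma\in l^s$ with $\frac1s=\frac1q-\frac12$. So \eqref{A} follows from H\"older's inequality in $n$ and Proposition \ref{pp-Y}(b) with the exponent $2$ in place of $q$.

It remains to prove \eqref{B} in cases (iii) and (iv). This inequality is symmetric in $a$ and $b$, so let $r\ge2$. We may assume $q<r$, since otherwise $\Delta_q(r)=0$ and case (ii) applies. Then $p\ge q'>r'$. Young's inequality for $a^{r'}$ and $b^{r'}$ gives
\[
\|u_n(l)\|_{l^{p,r}}\le\|u_n(l)\|_{l^{r',r}}\le\|a\|_{l^r}\|b\|_{l^{r'}} .
\]
In both cases the number $\frac1s=\frac1q-\frac1r$ satisfies $\frac{2d-1}s<\frac1{p'}\le1$. Thus $\omega\in l^s$ by Lemma \ref{lm-cone}, and H\"older's inequality gives \eqref{B}.
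\end{proof}

\subsection{Relations between BJM and the Kakeya maximal function}

\begin{proof}[Proof of Theorem \ref{thm-5}]
For $\beta\ge0$ on $\Z^d$, put
\[
K\beta(n)=\sup_l\frac1{\jp n}\sum_{h\in T_n}\beta(l+h)=\|X(1,\beta)(\cdot,n)\|_{l^\infty}.
\]
Let $R\ge1$, $R\le|n|\le2R$ and $|e-n/|n||\lesssim R^{-1}$. A tube of length $R$ and radius $1$ in the direction $e$ is covered by the unit cubes indexed by boundedly many translates of $T_n$. Conversely, the cubes indexed by $T_n$ are covered by boundedly many such tubes. We pass from $\beta$ to the function $\beta([Rx])$, and from a function to its averages over cubes of side $R^{-1}$. This shows that \eqref{kak} is equivalent to its usual discrete form
\begin{equation}\label{kakd}
\|K\beta\|_{l^d(R\le|n|\le2R)}\le C_\epsilon R^\epsilon\|\beta\|_{l^d},\qquad R\ge1,\ \epsilon>0.
\end{equation}

Assume \eqref{kakBJ}. By Proposition \ref{pp-low} with $\alpha=1$, we have $\|K\beta\|_{l^q}\lesssim\|\beta\|_{l^d}$ for each $q>d$. H\"older's inequality gives \eqref{kakd} with $\epsilon=1-d/q$, which can be made arbitrarily small.

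Conversely, assume \eqref{kakd} and fix $q>d$. By \eqref{young}, $K\beta(n)\lesssim\jp n^{-1/d}\|\beta\|_{l^d}$. Hence
\[
\|K\beta\|_{l^q(R\le|n|\le2R)}\lesssim R^{\epsilon\frac dq-\frac1d(1-\frac dq)}\|\beta\|_{l^d}.
\]
Taking $\epsilon$ small and summing over dyadic $R$, we get $\|K\beta\|_{l^q}\lesssim\|\beta\|_{l^d}$.

Suppose that $a$ is supported in $\Z^d\times\{j\}$ and $b$ in $\Z^d\times\{k\}$. Then $Y(a,b)(l,n)$ vanishes unless $n_2=j-k$, and only the terms with $h_2=k-l_2$ contribute. Since $T_{\tilde n}\subset T_{n_1}\times T_{-n_2}$,
\[
Y(a,b)(l,n)\le\|a(\cdot,j)\|_{l^\infty}\,K(b(\cdot,k))(n_1).
\]
For general $a,b$ we sum over $j$ and $k$, and obtain
\[
\|Y(a,b)\|_{l^{\infty,q}}\lesssim\|a\|_{l^{\infty,1}}\|b\|_{l^{d,1}}.
\]
Proposition \ref{pp-up} gives \eqref{kakBJ}.
\end{proof}

\section{Complements: Born--Jordan operators on modulation spaces}

\subsection{Relations between BJM and BJO}
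The passage to operators is the usual duality argument, compare \cite[Proposition 6.1]{GCFZ}.

\begin{proposition}\label{pp-dual}
The property \textup{(BJO)} is equivalent to the boundedness of
\begin{equation}\label{dual}
\WB:\calM^{r_1',r_2'}(\R^d)\times\calM^{r_1,r_2}(\R^d)\longrightarrow M^{p',q'}(\R^{2d}).
\end{equation}
When it holds, $\|\OB(\sigma)f\|_{M^{r_1,r_2}}\lesssim\|\sigma\|_{M^{p,q}}\|f\|_{M^{r_1,r_2}}$ for all $f\in\calS(\R^d)$.
\end{proposition}

\begin{proof}
If \eqref{dual} holds, then for Schwartz functions $f,g$,
\[
|\langle\OB(\sigma)f,g\rangle|=|\langle\sigma,\WB(g,f)\rangle|\lesssim\|\sigma\|_{M^{p,q}}\|g\|_{M^{r_1',r_2'}}\|f\|_{M^{r_1,r_2}} .
\]
Taking the supremum over $g$ gives the stated estimate.

Conversely, assume (BJO). Consider the functionals $\sigma\mapsto\langle\sigma,\WB(g,f)\rangle$, where $f,g\in\calS$ lie in the unit balls of $M^{r_1,r_2}$ and $M^{r_1',r_2'}$. They are pointwise bounded on $M^{p,q}$, hence uniformly bounded by the Banach--Steinhaus theorem. Their norms are comparable to $\|\WB(g,f)\|_{M^{p',q'}}$.
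\end{proof}

\subsection{Sharp exponents of BJO}
We now apply the preceding sections to \eqref{dual}, that is, with $(p',q')$ in place of $(p,q)$. The condition $\frac1{p'}+\frac1{q'}\le1$ is \eqref{pq}, and $\Delta_{q'}(r)=\gamma(r)$.

\begin{proof}[Proof of Theorem \ref{thm-2}]
By Theorem \ref{thm-1}, \eqref{dual} holds if and only if \eqref{pq} holds and either $p'=1$ or
\[
\min\Big\{\frac1{r_1},\frac1{r_2},\frac1{r_1'},\frac1{r_2'}\Big\}>1-\frac1p-\frac1q .
\]
This inequality is the strict form of \eqref{conj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
\textbf{Necessity.} Proposition \ref{pp-low} and Lemma \ref{lm-test} give \eqref{pq}. By \eqref{sym}, we may place the larger of $r$ and $r'$ in the first argument of \eqref{dual}. If $\gamma(r)>0$, this exponent exceeds $q'$, and Proposition \ref{pp-low2} gives $(2d-1)\gamma(r)<\frac1p$. This argument is also valid for $d=1$.

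\textbf{Sufficiency.} If $q=1$, use Theorem \ref{thm-suff}(i). If $1<q\le2$, then $p<\infty$ by \eqref{pq}. So \eqref{new} reads $(2d-1)\gamma(r)<\frac1p$, and Theorem \ref{thm-suff}(iii) applies. If $q>2$, the condition of Theorem \ref{thm-suff}(iv) becomes
\[
(2d-1)\Big(\max\Big\{\frac1r,\frac1{r'},\frac d{2d-1}\Big\}-\frac1q\Big)<\frac1p ,
\]
and it implies \eqref{pq}. It coincides with \eqref{new} when $r\notin(\frac{2d-1}d,\frac{2d-1}{d-1})$, and with $\frac1p+\frac{2d-1}q>d$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-4}]
The sufficiency in (i) is Theorem \ref{thm-suff}(i). For the necessity, take $r_1=r_2=1$ in \eqref{new} and note that $\gamma(1)=1/q'$. Part (ii) follows from Proposition \ref{pp-low} and Lemma \ref{lm-test}, applied with $(s_1,s_2)=(r_i',r_i)$. Part (iii) is Theorem \ref{thm-suff}(ii) when $q>1$, and it is contained in part (i) when $q=1$.
\end{proof}

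\begin{remark}
In \cite{CGN} the target space is $\calM^{r_1,r_2}$ rather than $M^{r_1,r_2}$. Our theorems hold for this target as well. The two spaces differ only if some $r_i=\infty$. In that case each of our sufficient conditions remains true when $\infty$ is replaced by a large finite exponent. Hence $\OB(\sigma)$ maps $\calS$ into a modulation space with finite exponents that is contained in $\calM^{r_1,r_2}$.
\end{remark}

\end{document}
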